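\documentclass[prb,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Landau's formula for the matrix elements of polynomial oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Landau's formula for the exponentially small matrix elements between distant levels of a one-dimensional quantum oscillator, with its prefactor, for polynomial potentials of any even degree at least four. On any compact interval of energies with a single classical orbit, the imaginary time to the nearest singularity of that orbit gives an upper bound. If the interval avoids a discrete set of energies, it gives an asymptotic formula. Nearby energies are treated by a contour integral, and the result is carried to distant energies by the Heisenberg equation of motion. The discrete set is empty for even potentials with nonnegative coefficients. In particular we establish the conjectured exponential form of the vacuum amplitude $\langle0|x|n\rangle$ of the quartic oscillator when $n$ is of the order of the inverse coupling.
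\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator
\begin{equation}
H=-\frac{\hbar^2}{2}\frac{d^2}{dx^2}+V(x),\qquad V(x)=\tfrac12x^{2s+2}+\cdots,
\end{equation}
on $L^2(\mathbb R)$, where $V$ is a real polynomial and $s\ge1$ is an integer. The leading coefficient is a choice of units, and we put $\alpha:=1/s$. Let $E_0<E_1<\cdots$ be the eigenvalues and $\psi_n$ the normalized eigenfunctions, taken positive for large $x$. We study the behavior as $\hbar\to0$ of the transition amplitudes
\begin{equation}
f_{mn}:=\int_{\mathbb R}f(x)\,\psi_m(x)\,\psi_n(x)\,dx,\qquad f\text{ a polynomial}.
\label{element}
\end{equation}

Call an energy $E$ \emph{regular} if $V-E$ has exactly two real zeros $x_-<x_+$, both simple. Call it \emph{admissible} if it is regular, or if $E=\min V$ and the minimum is attained at a single point, where $V''>0$. Throughout, $J$ is a compact interval of admissible energies. For regular $E$ let
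\begin{equation}
X''(w)=V'(X(w)),\qquad X(0)=x_+,\quad X'(0)=0 .
\end{equation}
Then $X(it)$ is the classical motion, with period $T(E)$ and frequency $\omega=2\pi/T$. We denote by $|\re w|<\tau(E)$ the largest strip in which $X$ is holomorphic, and write $\omega_n:=\omega(E_n)$ and $\Omega=\Omega_{mn}:=(E_n-E_m)/\hbar$.

When $n-m$ is fixed, $f_{mn}$ tends to a Fourier coefficient of $f(X(it))$. This is the correspondence principle, of which a proof is given by Lev and \v S\v tov\'\i\v cek \cite{LS}. When instead $E_n-E_m>0$ is fixed, the integrand of (\ref{element}) is of order one but the integral is exponentially small. Landau \cite{Landau} proposed in 1932 that the exponent is a difference of two action integrals taken to a singular point of the potential, here $x=\infty$; see \S51 of Ref.~\cite{LL}. In the imaginary time form of Nikitin and Pitaevskii \cite{NP} the prediction is
\begin{equation}
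|f_{mn}|\approx\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}\tau(E)\,dE\Big).
\label{landau}
\end{equation}
It is used for molecular overtone intensities \cite{NNZ}, and it is the model for semiclassical treatments of multiparticle production \cite{Voloshin,Son}. Prefactors have been derived by complex WKB arguments by Medvedev \cite{Medvedev} and, for the quartic oscillator, by Cornwall and Tiktopoulos \cite{CT}. Demidov, Levkov and Farkhtdinov have reported work relating the method to exact WKB analysis \cite{DLF}.

To our knowledge (\ref{landau}) has not been proved for general polynomial potentials, even as an upper bound. Landau's argument needs approximations to both $\psi_m$ and $\psi_n$ far into the complex plane, where their Stokes graphs differ. For the quartic oscillator Bachas \cite{Bachas} proved exponential upper bounds, which do not determine the exponent. Jaeckel and Schenk \cite{JS} gave evidence from high order perturbation theory for the conjecture that, at coupling $\lambda\to0$ with $\lambda n$ fixed, $\lambda\log\langle0|x^\ell|n\rangle$ has a negative limit independent of $\ell$ (the ``holy grail function''). Sharp results on the related problem of phase space tunneling are known for particular two-channel models; see Ref.~\cite{GM} and the works cited there.

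We prove (\ref{landau}) as an upper bound on every $J$, with an explicit power of $\Omega$ in front (Proposition \ref{bound}). Our main result, Proposition \ref{main}, is the corresponding asymptotic formula. It holds whenever $J$ contains none of a discrete set of \emph{exceptional} energies, at which the set of singularities nearest to the classical motion changes. The low-lying states are included. Across an exceptional energy we obtain asymptotics only when $E_n-E_m$ is small, and we do not treat energies with several wells.

In Section \ref{contour} we express $f_{mn}$ as a contour integral. Section \ref{near} evaluates it when $E_n-E_m$ is below a small constant, in which case no Stokes graph is needed. Section \ref{far} removes this restriction. In Section \ref{even} we treat even potentials with nonnegative coefficients and compare with Ref.~\cite{JS}.

\section{Contour integral expression for $f_{mn}$}
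\label{contour}

Let $q(x;E):=\sqrt{2(V(x)-E)}$, positive for $x>x_+$, and let $A(E)$ be the phase space area enclosed by the orbit, so that $A'=T$. A subscript $n$ on $q$, and later on $Q$, $\chi^\pm$ and $S$, means $E=E_n$. We take as known two classical facts about real $x$. Uniformly for $E_n\in J$, and for $x-x_+$ in compact subsets of $(0,\infty)$,
\begin{align}
A(E_n)&=2\pi\hbar(n+\tfrac12)+o(\hbar),
\label{BS}\\
\psi_n(x)&=N_n\,q_n^{-1/2}\exp\Big(-\frac1\hbar\int_{x_+}^xq_n\Big)(1+o(1)),
\label{tail}
\end{align}
where
\begin{equation}
N_n:=\Big(\frac{g_n\omega_n}{2\pi}\Big)^{1/2},\qquad
g_n:=\frac{\sqrt{2\pi}}{n!}\Big(\frac{n+1/2}{e}\Big)^{n+1/2}.
\end{equation}
Both come from the approximation by parabolic cylinder functions, which remains uniform as the turning points merge \cite{Olver}. The factor $g_n$, which tends to $1$, goes back to Furry \cite{Furry}. By (\ref{BS}) the level spacing is $\hbar\omega_n(1+o(1))$, and $\Omega_{mn}$ is comparable to $n-m$.

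In this section and the next we fix an admissible energy $E_*$ and consider energies within $\delta$ of it. The contours are chosen first, then a distance $d>0$ so small that they lie in
$$
D_d:=\{x\in\mathbb C:\ |x-a|>d\ \text{ whenever }V(a)=E_*\},
$$
and $\delta$ last. The constant $c>0$ may decrease from line to line, but it does not depend on $\delta$ once $\delta$ is small. Factors $e^{C\delta/\hbar}$ can therefore be absorbed into errors $O(e^{-c/\hbar})$.

We need WKB solutions with an exponentially small defect. They are obtained by the familiar device of iterating about $1/\hbar$ times on shrinking domains \cite{Neishtadt}.

\begin{lemma}
\label{wkb}
There is a holomorphic function $\varphi=O(\hbar^2/|q|^2)$ on $D_d$, with $\varphi(\bar x)=\overline{\varphi(x)}$, such that for $Q:=qe^{\varphi}$ the functions
$$
\chi^\pm:=Q^{-1/2}\exp\Big(\pm\frac1\hbar\int^xQ\Big)
$$
satisfy $\hbar^2\chi''=(q^2+R)\chi$ with $R=O(e^{-c/\hbar})$.
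\end{lemma}

\begin{proof}
Differentiation gives $q^2+R=Q^2+\hbar^2B[\varphi]$, where
$$
B[\varphi]=\tfrac14(q'/q+\varphi')^2-\tfrac12(q'/q+\varphi')' .
$$
The functions $q^{-2}$, $q'/q$ and $(q'/q)'$ are single valued and bounded on $D_{d/2}$. Put $\varphi_0=0$ and $\varphi_{k+1}=\frac12\log(1-\hbar^2q^{-2}B[\varphi_k])$. We claim that, for a large constant $M$,
$$
|\varphi_{k+1}-\varphi_k|\le C_0\hbar^22^{-k}\quad\text{on }D_{d/2+kM\hbar}.
$$
The case $k=0$ fixes $C_0$. Suppose the claim holds for all $i<k$. By Cauchy's estimate the first two derivatives of $\varphi_{i+1}-\varphi_i$ are at most $2C_02^{-i}/M$ on the $k$th domain. Those of $\varphi_k$ and $\varphi_{k-1}$ are then at most $1$, and so $|\varphi_{k+1}-\varphi_k|\le C\hbar^2C_02^{-k}/M$ with $C$ independent of $k$ and $M$. This proves the claim. Take $\varphi=\varphi_k$ with $k=\lfloor d/(2M\hbar)\rfloor$. Then $R=\hbar^2(B[\varphi_k]-B[\varphi_{k-1}])=O(2^{-k})$.
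\end{proof}

We write $a\doteq b$ for $a=b(1+O(e^{-c/\hbar}))$. For a solution $y=\chi h$ of $\hbar^2y''=q^2y$, the notation $y\doteq\chi$ also includes $h'=O(e^{-c/\hbar})$. Call an arc \emph{progressive} for $\chi^\pm$ if $\pm\re\int^xq(\cdot\,;E_*)$ is nondecreasing along it. On such an arc $|\chi(x')/\chi(x)|\le Ce^{C\delta/\hbar}$ when $x'$ precedes $x$. Integrating $(\chi^2h')'=-\hbar^{-2}R\chi^2h$ twice then shows that
\begin{equation}
\text{if $y\doteq\chi$ at the start of a progressive arc, then $y\doteq\chi$ along it.}
\label{prog}
\end{equation}

We next choose a small positively oriented loop $\gamma$ around $[x_-(E_*),x_+(E_*)]$. It is symmetric in the real axis, which it meets at $x_L<x_R$, and it encloses no other zero of $V-E_*$. Then $q$ is single valued on $\gamma$, and $\oint_\gamma dx/q=iT$. We require a point $z$ on the upper half such that $\re\int_{x_+}^xq(\cdot\,;E_*)$ is nonincreasing from $x_R$ to $z$ and from $x_L$ to $z$.

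For regular $E_*$ write $\int_{x_+}^xq=\zeta^{3/2}$, with $\zeta$ a local coordinate at $x_+$. Follow the small circle $|\zeta|=\rho$ from $\arg\zeta=0$ to $2\pi/3$, then the level line $\re\int_{x_+}^x q=-\rho^{3/2}$, and finish with the corresponding circular arc at $x_-$. For $E_*=\min V$ write $\int_{x_+}^xq=\zeta^2$ and take $|\zeta|=\rho$.

From now on the integrals in $\chi^\pm$ start at $x_R$. By (\ref{prog}) there are solutions $y^\pm\doteq\chi_n^\pm$ on $[x_R,x_R+1]$. Write $\psi_n=b_ny^-+b_n'y^+$. Since $\psi_n\psi_n'<0$ at $x_R+1$, we have $|b'_ny^+|\le2|b_ny^-|$ there, and hence $\psi_n\doteq b_n\chi_n^-$ at $x_R$. By (\ref{prog}) this persists up to $z$. The same argument applies from $x_L$, and the two constants can be compared at $z$. Using complex conjugation for the lower half, we find
\begin{equation}
\psi_n\doteq b_n\chi_n^-\quad\text{on all of }\gamma .
\label{ongamma}
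\end{equation}
In particular $\chi_n^\pm$ are reproduced after one circuit up to a factor $\doteq1$. Put $w_R(E):=\int_{x_+}^{x_R}dx/q$. Since $\partial q/\partial E=-1/q$, (\ref{tail}) gives
\begin{equation}
\frac{b_m}{b_n}=\frac{N_m}{N_n}\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}w_R\,dE\Big)(1+o(1)).
\label{bratio}
\end{equation}
The function $w_R$ has at worst a logarithmic singularity, at $\min V$, so the integral here tends to zero with $\delta$.

Now let $y$ be the solution at energy $E_n$ with the Cauchy data of $\chi_n^+$ at $z$. Both arcs leaving $z$ are progressive, so $y\doteq\chi_n^+$ on the upper half of $\gamma$. Rescale $y$ so that $\psi_ny'-\psi_n'y=2/\hbar$; then $\psi_ny\doteq1/Q_n$ there. The solution $y^*(x):=\overline{y(\bar x)}$ has this property on the lower half. It has the same Wronskian with $\psi_n$, so $y^*-y=\kappa\psi_n$ for a constant $\kappa$. All these functions are entire, and Cauchy's theorem gives
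$$
\kappa\int_{x_L}^{x_R}f\psi_m\psi_n\,dx=\oint_\gamma f\,\frac{\psi_m}{\psi_n}\,\big(1+O(e^{-c/\hbar})\big)\frac{dx}{Q_n}.
$$
The forbidden region outside $[x_L,x_R]$ contributes $O(e^{-c/\hbar})$ to (\ref{element}). Taking $f=1$ and $m=n$ therefore shows that $\kappa\doteq\oint_\gamma dx/Q_n$. With (\ref{ongamma}) and (\ref{bratio}) we arrive at
\begin{equation}
f_{mn}=\frac{b_m}{\kappa\,b_n}\oint_\gamma f\,\chi_m^-\chi_n^+\,dx+O(e^{-c/\hbar}),
\qquad \kappa=iT(E_n)\,(1+O(\hbar^2)).
\label{rep}
\end{equation}

\subsection*{Singular points}

The natural variable in (\ref{rep}) is $v=\int_{x_R}^xdx/q$. Its inverse $Z(v;E)$ solves $Z''=V'(Z)$ with $Z(0)=x_R$ and $Z'=q(Z)$. For regular $E$ we have $Z(v)=X(v+w_R)$. At $E=\min V$ the function $e^{\omega v}$ is a local coordinate at the minimum, so $Z$ is holomorphic in a left half plane. In either case $Z(\cdot\,;E_*)$ has period $iT$ and continues to the right up to a first singular line $\re v=\sigma$. For small $\rho$ the image of $\gamma$ lies to the left of this line.

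If $Z$ is bounded along a sequence tending to a point $v_*$ of the line, then so is $Z'$, and the differential equation continues $Z$ past $v_*$. Otherwise $Z\to\infty$, and
$$
u:=v_*-v=\int_Z^\infty\frac{dx}{q}=\pm\frac{Z^{-s}}{s}\big(1+O(1/Z)\big).
$$
Inversion gives a convergent Puiseux series. Hence there are finitely many singular points $v_1,\dots,v_r$ modulo $iT$ on the line, and near $v_j$
\begin{equation}
Z=c_j\,u^{-\alpha}\big(1+O(u^{\alpha})\big),\qquad u=v_j-v,\qquad c_j^{2s}=s^{-2},
\label{puiseux}
\end{equation}
with the principal power. For small $\eta>0$ the function $Z$ continues to $\re v\le\sigma+\eta$, cut along the segments $[v_j,v_j+\eta]$.

Keeping the path of integration in $v_j=\int_{x_R}^\infty dx/q$ fixed, and away from the zeros of $q$, defines analytic functions $v_j(E)$ near $E_*$. Put $w_j:=w_R+v_j$. For regular $E$ near $E_*$,
\begin{equation}
\tau(E)=\min_j\re w_j(E),
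\label{taumin}
\end{equation}
and the singular points of $X$ on $\re w=\tau$ are the $w_j$ attaining the minimum, with the same constants $c_j$.

To see this, note that $X(w)$ cannot leave the interior of $\gamma$ while $|\re w|<\min_\gamma\re\int_{x_+}^xdx/q=w_R-O(1)$. This leaves a bounded range of $\re v$. There $Z(\cdot\,;E)\to Z(\cdot\,;E_*)$ uniformly outside small discs about the $v_j$, by continuous dependence on the initial data. Inside the discs $Z(\cdot\,;E)$ is given by the Puiseux series at $v_j(E)$, whose radius of convergence is locally uniform in $E$.

We call a regular energy $E_*$ \emph{exceptional} if the functions $\re v_j(E)$ are not all identical near $E_*$. By analyticity and (\ref{taumin}), every admissible energy has a punctured neighborhood free of exceptional energies, so $J$ contains finitely many. If it contains none, the singular points on $\re w=\tau$ form branches
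\begin{equation}
w_j(E)=\tau(E)+i\theta_j(E),\qquad X(w)\sim c_j(w_j-w)^{-\alpha},\qquad j=1,\dots,r,
\label{branches}
\end{equation}
with $r$ and the $c_j$ constant. The $\theta_j$ are analytic and distinct modulo $T$ on all of $J$. If $\min V\in J$, the branches (\ref{branches}) are those which attain the minimum in (\ref{taumin}) just above $\min V$. On any $J$, the function $\tau$ is integrable and bounded below by a positive constant.

\section{Asymptotics for nearby energies}
\label{near}

We wish to move the contour in (\ref{rep}) beyond $\re v=\sigma$. It may meet complex turning points on the way, as happens already for the quartic oscillator. The integrand is singular at these points, but they make no contribution.

\begin{lemma}
\label{turning}
Let $a$ be a simple zero of $V-E_*$, and write $\int_a^xq(\cdot\,;E_*)=\zeta^{3/2}$. Any branch of $f\chi_m^-\chi_n^+$ which is $O(e^{C\delta/\hbar})$ on a small circle $|\zeta|=\rho'$ returns to its value after two circuits, and its integral over the two circuits is $O(e^{-c/\hbar})$.
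\end{lemma}

\begin{proof}
Let $\vartheta=\arg\zeta$. One circuit multiplies $Q$ by $-1$ and $Q^{-1/2}$ by $-i$. Hence $S(\vartheta):=-\frac12\int_\vartheta^{\vartheta+2\pi}Q\,dx$ is a primitive of $Q$ which changes sign after one circuit, and $S=\zeta^{3/2}+O(\delta+\hbar^2)$. Up to a constant factor $O(e^{C\delta/\hbar})$ the integrand is $f\,Q_m^{-1/2}Q_n^{-1/2}e^{(S_n-S_m)/\hbar}$. This has period $4\pi$ in $\vartheta$, and its integral over two circuits is
\begin{equation}
2\oint f\,Q_m^{-1/2}Q_n^{-1/2}\sinh\frac{S_n-S_m}{\hbar}\,dx,
\label{sinh}
\end{equation}
taken over one circuit.

At each of the two energies put $\chi_{(j)}:=(-i)^jQ^{-1/2}\exp((-1)^{j+1}S/\hbar)$. Let $y_j$ be the exact solution with the Cauchy data of $\chi_{(j)}$ at $\vartheta_j:=2\pi j/3$. Then $y_{j+3}=y_j$, and (\ref{prog}) gives $y_j\doteq\chi_{(j)}$ for $\vartheta_{j-1}\le\vartheta\le\vartheta_{j+1}$. The Wronskian of $\chi_{(j)}$ and $\chi_{(j+1)}$ is $-2i/\hbar$ for every $j$. After multiplying the $y_j$ by constants $\doteq1$ we may therefore assume $y_0+y_1+y_2=0$.

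It follows that the entire function
$$
G:=y_j^{(m)}y_{j+1}^{(n)}-y_{j+1}^{(m)}y_j^{(n)},
$$
where superscripts indicate the energy, does not depend on $j$. On each arc $\vartheta_j\le\vartheta\le\vartheta_{j+1}$ it equals $-2iQ_m^{-1/2}Q_n^{-1/2}\sinh((S_n-S_m)/\hbar)+O(e^{-c/\hbar})$. Thus (\ref{sinh}) is $i\oint fG\,dx+O(e^{-c/\hbar})$, and the last integral vanishes.
\end{proof}

Let $m<n$ and $f=x^\ell$ with $\ell\ge1$, and substitute $x=Z(v):=Z(v;E_*)$ in (\ref{rep}). Let $\mathcal C$ be one period of the line $\re v=\sigma+\eta$, with a loop around each cut $[v_j,v_j+\eta]$. We choose $\eta$ so that (\ref{puiseux}) applies on the loops and $Z'\ne0$ on $\mathcal C$.

Between the image of $\gamma$ and $\mathcal C$ lie finitely many zeros of $Z'$. At each of them $Z''=V'(Z)\neq0$, since $Z$ is not constant. Thus $Z$ maps a small disc around it two-to-one onto a disc as in Lemma \ref{turning}. Remove these discs, and choose $d$ so that the rest of the region is mapped into $D_d$. There
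\begin{equation}
q(Z;E)=Z'\,\big(1-2(E-E_*)/Z'^2\big)^{1/2},\qquad Q=q+O(\hbar^2/|q|),
\label{qexp}
\end{equation}
and $\chi_m^-\chi_n^+=O(e^{C\delta/\hbar})$. Cut the region along a path from $v=0$ to $\mathcal C$. The two sides of the cut cancel up to $O(e^{-c/\hbar})$ by the remark after (\ref{ongamma}), and Lemma \ref{turning} disposes of the discs. So $\gamma$ may be replaced by $\mathcal C$ in (\ref{rep}).

Since $q_m-q_n=\int_{E_m}^{E_n}dE/q$, the exponent of $\chi_m^-\chi_n^+$ is
$$
-\frac1\hbar\int_{E_m}^{E_n}\tilde v(E)\,dE+O(\hbar),\qquad \tilde v(E):=\int_{x_R}^{Z(v)}\frac{dx}{q(x;E)} .
$$
By (\ref{qexp}) and (\ref{puiseux}), $\tilde v=v+O(\delta)$ on $\mathcal C$, while on the $j$th loop $\tilde v=v_j(E)-u(1+O(\delta|u|^2))$. On that loop the integrand with respect to $v$ is therefore
$$
\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}v_j\,dE\Big)\,c_j^\ell\,u^{-\ell\alpha}\,e^{\Omega u(1+O(\delta|u|^2))}\big(1+O(|u|^\alpha)+O(\hbar)\big).
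$$
Let the loop follow the two sides of the cut and the circle $|u|=\min(\eta/2,1/\Omega)$. Note that $\Omega$ is bounded below and that $\hbar\le2\delta/\Omega$. Scaling $u$ by $\Omega$ and using Hankel's integral, we find that the loop contributes
$$
2\pi i\,\Omega^{\ell\alpha-1}\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}v_j\,dE\Big)\Big[\frac{c_j^\ell}{\Gamma(\ell\alpha)}+O(\Omega^{-\alpha})\Big].
$$
On the vertical parts of $\mathcal C$ the integrand is $O(e^{-\eta\Omega/2})$ times the modulus of the exponential shown, so they are covered by the error term.

It remains to insert (\ref{bratio}). The additive error $O(e^{-c/\hbar})$ is negligible because $\int_{E_m}^{E_n}\re w_j\,dE$ tends to zero with $\delta$. This proves the following.

\begin{prop}
\label{local}
For each admissible $E_*$ there is $\delta>0$ such that, for fixed $\ell\ge1$ and uniformly for $E_m<E_n$ within $\delta$ of $E_*$, as $\hbar\to0$,
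\begin{equation}
(x^\ell)_{mn}=\frac{N_m}{N_n}\,\omega_n\,\Omega^{\ell\alpha-1}\sum_{j}\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}w_j\,dE\Big)\Big[\frac{c_j^\ell}{\Gamma(\ell\alpha)}+O(\Omega^{-\alpha})+o(1)\Big].
\end{equation}
The sum is over the branches which lie on the first singular line at $E_*$.
\end{prop}

By (\ref{BS}) the choice of $w_j$ modulo $iT$ is immaterial. The energy $E_*$ is allowed to be exceptional. If $\tau$ has a corner at $E_*$ and $E_m<E_*<E_n$, then each $\int\re w_j$ exceeds $\int\tau$, and (\ref{landau}) overestimates the matrix element. This is why exceptional energies are excluded in Proposition \ref{main}.

\section{Asymptotics for distant energies}
\label{far}

The matrix elements of $[H,[H,f]]$ give the exact relation
\begin{equation}
\Omega^2f_{mn}=\Big(V'f'+(2V-E_m-E_n)f''-\frac{\hbar^2}4f''''\Big)_{mn}.
\label{hyper}
\end{equation}
Recursions of this kind also underlie the bounds of Ref.~\cite{Bachas}. For $f=x$ it is the equation of motion
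\begin{equation}
\Omega^2x_{mn}=(V'(x))_{mn}.
\label{heis}
\end{equation}
We regard (\ref{heis}) as a nonlinear equation for the matrix $(x_{mn})$, which determines the entries far from the diagonal in terms of those near it.

Let $J'$ be a compact admissible interval whose interior $\mathcal O$, relative to $[\min V,\infty)$, contains $J$. Put
$$
\Phi(E):=\int_{J'\cap(-\infty,E]}\tau,\qquad\Phi_n:=\Phi(E_n).
$$
By Proposition \ref{local}, (\ref{taumin}) and compactness there is $\delta>0$, fixed from now on, such that
\begin{equation}
|x_{mn}|\le C(n-m)^{\alpha-1}\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}\tau\Big)
\label{nearbound}
\end{equation}
whenever $0<E_n-E_m\le\delta$ and $[E_m,E_n]$ meets $J'$.

\subsection*{A first bound}

We begin with an estimate of Combes--Thomas type \cite{CoT}, in which the weight is a function of the energy. Let $\Lambda:=H-\min V+1$ and
$$
K_t:=e^{t\Phi(H)/\hbar}\,x\,e^{-t\Phi(H)/\hbar}-x .
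$$
Since $\Phi$ is eventually constant, $K_t$ has finite rank and a Schwartz kernel.

\begin{lemma}
\label{agmon}
With $\epsilon:=\hbar^{2/3}$ we have $\nu(t):=\|\Lambda K_t\Lambda\|\le C\epsilon^{-\alpha}$ for $|t|\le1-\epsilon$ and small $\hbar$.
\end{lemma}

\begin{proof}
Let $W=V-\min V+1$. Integration by parts gives $\|\Lambda\psi\|^2\ge\|W\psi\|^2-\frac{\hbar^2}2\int W''|\psi|^2$. Hence $\|x^p\Lambda^{-1}\|\le C$ for $p\le2s+2$. Expanding in words in $x$ and $K_t$, we see that $G_t:=V'(x+K_t)-V'(x)$ has norm at most $C(1+\nu)^{2s+1}$.

Split the matrix of $\Lambda K_t\Lambda$ into the entries with $|E_m-E_n|\le\delta$ and the rest. The diagonal vanishes. By (\ref{nearbound}) and Schur's test the first part has norm at most
$$
C\sum_{k\ge1}k^{\alpha-1}e^{-c\epsilon k}\le C_1\epsilon^{-\alpha}.
$$

By (\ref{heis}) the entries of the second part are $\hbar^2\Lambda_{mm}\Lambda_{nn}(E_m-E_n)^{-2}(G_t)_{mn}$. Now $(G_t)_{mn}=0$ unless one of $E_m,E_n$ is at most $\max J'$. So these entries are bounded by $C\hbar^2|(G_t)_{mn}|$, and $G_t$ has rank $O(1/\hbar)$. Estimating this part by its Hilbert--Schmidt norm gives
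$$
\nu\le C_1\epsilon^{-\alpha}+C\hbar^{3/2}(1+\nu)^{2s+1}.
$$
At $\nu=2C_1\epsilon^{-\alpha}$ the last term would be $O(\hbar^{1/6}\epsilon^{-\alpha})$, so $\nu$ never takes that value. As $\nu$ is continuous and $\nu(0)=0$, it stays below it.
\end{proof}

Let $Y$ be the finite matrix
$$
Y_{mn}:=e^{(\Phi_n-\Phi_m)/\hbar}x_{mn},\qquad E_m,E_n\in J'.
$$
Put $\beta(k):=k^{\alpha-1}$ for $k\ge1$ and $\beta(k):=e^{-c|k|}$ for $k\le0$. From (\ref{nearbound}), the trivial bound $|x_{mn}|\le C$ and Lemma \ref{agmon},
\begin{align}
|Y_{mn}|&\le C\beta(n-m)\qquad\text{if }E_n-E_m\le\delta,
\label{Yshort}\\
|Y_{mn}|&\le\exp(C\hbar^{-1/3})\qquad\text{for all }m,n.
\label{Ycrude}
\end{align}
Comparison with the beta integral shows that the convolution powers satisfy $\beta^{*p}(k)\le Ck^{p\alpha-1}$ for $k\ge1$.

Levels outside $J'$ can be discarded. Let $P$, $\Pi_+$ and $\Pi_-$ be the spectral projections onto the energies in, above and below $J'$. For a word $\mathcal W$ in $x$ and $P$, of degree at most $2s+1$ in $x$, Lemma \ref{agmon} with $t=\pm(1-\epsilon)$ gives
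$$
\|\Pi_+\mathcal W\psi_m\|\le\hbar^{-C}e^{-(1-\epsilon)(\max\Phi-\Phi_m)/\hbar},\qquad
\|\Pi_-\mathcal W\psi_n\|\le\hbar^{-C}e^{-(1-\epsilon)\Phi_n/\hbar}.
$$
Let $E_m<E_n$ lie in a compact interval $J_0\subset\mathcal O$. Then $\max\Phi-\Phi_n\ge c$, and either $\Phi_m\ge c$ or $\Pi_-=0$. Inserting $1=P+\Pi_++\Pi_-$ between the factors of $x^p$, we obtain for $p\le2s+1$
\begin{equation}
e^{(\Phi_n-\Phi_m)/\hbar}(x^p)_{mn}=(Y^p)_{mn}+O(e^{-c/\hbar}).
\label{trunc}
\end{equation}
By (\ref{heis}) it follows that
\begin{equation}
\Omega^2Y_{mn}=(V'(Y))_{mn}+O(e^{-c/\hbar}).
\label{Yeq}
\end{equation}

We view $(Y^p)_{mn}$ as a sum over paths of $p$ steps from $m$ to $n$. By (\ref{Yshort}) and (\ref{Ycrude}), the paths in which some step descends more than $\hbar^{-1/2}$ levels contribute $O(\exp(-c\hbar^{-1/2}))$ in total. We omit them from now on. The others descend by at most $C_2\hbar^{1/2}$ in energy altogether, and so stay within that distance of $[E_m,E_n]$.

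\subsection*{The sharp bound}

For $L\ge\delta$ let ${\rm A}(L)$ be the statement that, on each compact interval $J_0\subset\mathcal O$, we have $|Y_{mn}|\le C\beta(n-m)$ for $E_n-E_m\le L$. By (\ref{Yshort}), ${\rm A}(\delta)$ holds. We show that ${\rm A}(L)$ implies ${\rm A}(L+\xi)$, with $0<\xi\le\delta/3$ independent of $L$.

Given $J_0$, choose $0<a_0\le\xi$ so that the closed $2a_0$-neighborhood of $J_0$ in $[\min V,\infty)$ lies in $\mathcal O$. For $0\le a\le2a_0$ let $\mu(a)$ be the maximum of $\hbar^{\alpha-1}|Y_{mn}|$ over the pairs with
\begin{equation}
L<E_n-E_m\le L+\xi+a,\qquad E_m,E_n\text{ within $a$ of }J_0 .
\label{pairs}
\end{equation}
Take such a pair with $a\le a_0$, and consider the paths in (\ref{Yeq}), which have $p\le2s+1$ steps.

By ${\rm A}(L)$, the paths in which no step rises by more than $L$ in energy contribute $O(\beta^{*p}(n-m))=O(\hbar^{-1-\alpha})$.

Suppose instead that some step rises by more than $L$. Its entry is at most $\hbar^{1-\alpha}\mu(a+C_2\hbar^{1/2})$. Every other step rises by at most $3\xi\le\delta$, so (\ref{Yshort}) applies to it. The sum over these other steps is at most
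$$
C\Big(\sum_{k\le C\xi/\hbar}\beta(k)\Big)^{2s}\le C_3\,\xi^2\hbar^{-2},
$$
where $C_3$ does not depend on $L$, $J_0$ or $\xi$.

Since $\Omega^2\ge\delta^2\hbar^{-2}$, we can fix $\xi$ so small that (\ref{Yeq}) yields
\begin{equation}
\mu(a)\le C+\tfrac12\,\mu(a+C_2\hbar^{1/2}),\qquad0\le a\le a_0 .
\label{iter}
\end{equation}
This may be iterated $c\hbar^{-1/2}$ times. By (\ref{Ycrude}),
$$
\mu(0)\le2C+2^{-c\hbar^{-1/2}}\exp(C\hbar^{-1/3})=O(1),
$$
which proves ${\rm A}(L+\xi)$. After finitely many steps ${\rm A}(L)$ holds for all $L$.

Together with (\ref{trunc}) this bounds $(x^\ell)_{mn}$ for $\ell\le2s$. For higher powers we put $f=x^\ell$ in (\ref{hyper}), which for $m\ne n$ gives
\begin{equation}
(x^{\ell+2s})_{mn}=\frac{\Omega^2}{\ell(\ell+s)}(x^\ell)_{mn}+O\Big(\sum_{1\le i<\ell+2s}|(x^i)_{mn}|\Big).
\label{raise}
\end{equation}
Induction on $\ell$ completes the proof of the upper bound.

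\begin{prop}
\label{bound}
Let $J$ be any compact interval of admissible energies, and let $\ell\ge1$. There is a constant $C$ such that, for small $\hbar$ and all $E_m<E_n$ in $J$,
\begin{equation}
|(x^\ell)_{mn}|\le C\,\Omega^{\ell/s-1}\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}\tau(E)\,dE\Big).
\end{equation}
\end{prop}

\subsection*{The leading term}

Suppose now that $J$ contains no exceptional energy, and choose $J'$ with the same property. With the branches (\ref{branches}) define
\begin{equation}
U^{(\ell)}_{mn}:=\frac{N_m}{N_n}\,\omega_n\,\frac{\Omega_{mn}^{\ell\alpha-1}}{\Gamma(\ell\alpha)}\sum_{j=1}^rc_j^\ell\exp\Big(-\frac i\hbar\int_{E_m}^{E_n}\theta_j\,dE\Big)
\label{U}
\end{equation}
for $m<n$, and $U^{(\ell)}_{mn}:=0$ otherwise. Let $U:=U^{(1)}$, so that $|U_{mn}|\le C\beta(n-m)$. We claim that, when $E_n-E_m$ is bounded below by a positive constant,
\begin{equation}
(U^\ell)_{mn}=U^{(\ell)}_{mn}+o(\hbar^{1-\ell\alpha}).
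\label{semigroup}
\end{equation}

Assume this for $\ell$, and consider $\sum_k(U^\ell)_{mk}U_{kn}$. The terms with $E_k$ within $\varepsilon$ of $E_m$ or $E_n$ contribute $O(\varepsilon^\alpha\hbar^{1-(\ell+1)\alpha})$. In the others we replace $U^\ell$ by $U^{(\ell)}$. The factors $N_k$ cancel, leaving a double sum over branches $j,j'$.

For $j=j'$ the phase does not depend on $k$. The sum $\sum_k\omega_k\Omega_{mk}^{\ell\alpha-1}\Omega_{kn}^{\alpha-1}$ is then a Riemann sum for a beta integral, and it produces the $j$th term of $U^{(\ell+1)}_{mn}$.

For $j\ne j'$ the step $k\to k+1$ multiplies the summand by $e^{i\omega_k(\theta_{j'}-\theta_j)}+o(1)$. This ratio stays away from $1$, and it changes by $o(1)$ over any fixed number of steps. Summing in blocks of $b$ levels therefore gives $(O(1/b)+o(1))\hbar^{1-(\ell+1)\alpha}$. Letting $b\to\infty$ and $\varepsilon\to0$ after $\hbar\to0$ proves (\ref{semigroup}).

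Because $c_j^{2s}=s^{-2}$, we have the identity
\begin{equation}
\ell(\ell+s)\,U^{(\ell+2s)}_{mn}=\Omega^2\,U^{(\ell)}_{mn}.
\label{Uraise}
\end{equation}
Put $\Delta:=Y-U$, so that $|\Delta_{mn}|\le C\beta(n-m)$ on compact subsets of $\mathcal O$. The leading term of $V'$ is $(s+1)x^{2s+1}$, and the lower terms contribute $O(\hbar^{-1})$ to (\ref{Yeq}). For $E_n-E_m\ge\delta$, equations (\ref{Yeq}), (\ref{semigroup}) and (\ref{Uraise}) with $\ell=1$ thus give
\begin{equation}
\Omega^2\Delta_{mn}=(s+1)\sum_{i=0}^{2s}\big(Y^i\Delta\,U^{2s-i}\big)_{mn}+o(\hbar^{-1-\alpha}).
\label{Deq}
\end{equation}

Let ${\rm B}(L)$ be the statement that $\Delta_{mn}=o(\hbar^{1-\alpha})$ uniformly for $\varepsilon\le E_n-E_m\le L$ and $E_m,E_n\in J_0$, for each $\varepsilon>0$ and each compact $J_0\subset\mathcal O$. Proposition \ref{local} gives ${\rm B}(\delta)$. Near $\min V$ it may contain branches besides (\ref{branches}). These have $\re w_j>\tau$ just above $\min V$, so they are exponentially smaller when $E_n-E_m\ge\varepsilon$.

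Assume ${\rm B}(L)$, and define $\mu(a)$ by (\ref{pairs}) with $\Delta$ in place of $Y$. Sort the paths in (\ref{Deq}) by the rise of the step carrying $\Delta$. Rises of at most $\varepsilon$ contribute $O(\varepsilon^\alpha\hbar^{-1-\alpha})$, where $\varepsilon$ is arbitrary. Rises between $\varepsilon$ and $L$ contribute $o(\hbar^{-1-\alpha})$ by ${\rm B}(L)$. Rises exceeding $L$ are estimated exactly as for (\ref{iter}). Hence, with a suitable $\xi$ independent of $L$,
$$
\mu(a)\le o(1)+\tfrac12\,\mu(a+C_2\hbar^{1/2})
$$
uniformly for $0\le a\le a_0$. Iteration gives $\mu(0)=o(1)$. So ${\rm B}(L+\xi)$ holds, and then ${\rm B}(L)$ holds for all $L$.

The same sorting of paths now shows that $(Y^\ell-U^\ell)_{mn}=o(\hbar^{1-\ell\alpha})$ when $E_n-E_m$ is bounded below by a positive constant. With (\ref{trunc}) and (\ref{semigroup}) this determines $(x^\ell)_{mn}$ for $\ell\le2s$, and (\ref{raise}) and (\ref{Uraise}) extend the result to all $\ell$. Since $g_n\to1$, we have reached our main result.

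\begin{prop}
\label{main}
Let $J$ be a compact interval of admissible energies, none of them exceptional, and let $\theta_j$ and $c_j$ be as in (\ref{branches}). Fix $\ell\ge1$ and $\varepsilon>0$. Then as $\hbar\to0$, uniformly for $E_m,E_n\in J$ with $E_n-E_m\ge\varepsilon$,
\begin{equation}
(x^\ell)_{mn}=\sqrt{g_m\omega_m\omega_n}\;\frac{\Omega^{\ell/s-1}}{\Gamma(\ell/s)}\,
\exp\Big(-\frac1\hbar\int_{E_m}^{E_n}\tau\,dE\Big)
\Big[\sum_{j=1}^rc_j^\ell\exp\Big(-\frac i\hbar\int_{E_m}^{E_n}\theta_j\,dE\Big)+o(1)\Big].
\label{result}
\end{equation}
\end{prop}

The sum in (\ref{result}) oscillates, and it can vanish for particular $n$, as parity sometimes requires. However, as $n$ increases by one its terms advance by the distinct factors $e^{-i\omega_n\theta_j}+o(1)$. By the Vandermonde determinant it is bounded away from zero for at least one of any $r$ consecutive values of $n$. Both the exponent and the power of $\Omega$ in Proposition \ref{bound} are therefore attained on such an interval.

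\section{Even potentials and matching with perturbation theory}
\label{even}

For the usual anharmonic oscillators the singular points can be found explicitly.

\begin{lemma}
Suppose $V$ is even, has nonnegative coefficients and vanishes at $0$. For every $E>0$ we have $\tau=\int_{x_+}^\infty dx/q$, and the only singular points on $\re w=\tau$ are $\tau$ and $\tau+iT/2$, modulo $iT$.
\end{lemma}

\begin{proof}
For $0<y<1$ the quantity $(V(a)-V(ay))/a^2$ increases strictly with $a>0$. Hence $T$ decreases strictly with $E$, and $\omega^2>V''(0)$. Consider
$$
\mathcal I(y)=\int_0^T\big(\tfrac12\dot y^2-V(y)\big)\,dt
$$
on real $H^1$ functions with $y(t+T/2)=-y(t)$. Its quadratic part is positive definite, and its other terms are nonpositive and of degree at least four. By Nehari's method \cite{SW}, $\inf_{y\ne0}\max_{\rho>0}\mathcal I(\rho y)$ is attained, and each minimizer has a positive multiple which solves $\ddot y=-V'(y)$.

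Replacing the Fourier coefficients of $y$ by their moduli preserves the quadratic part and does not decrease any $\int y^{2i}$. So some minimizing solution $y$ has nonnegative Fourier coefficients. Its least period is $T/k$ for an integer $k$. If $k>1$, then $y(t/k)$ would give a smaller value. Thus $y$ has energy $E$ and its maximum at $t=0$, that is, $y(t)=X(it)$. Consequently
$$
X(w)=\sum_{k\text{ odd}}a_ke^{k\omega w},\qquad a_k=a_{-k}\ge0,\qquad|\re w|<\tau .
$$
Here $a_1>0$, because $X(it)$ has the sign of $\cos\omega t$. By Pringsheim's theorem $w=\tau$ is singular, which gives the formula for $\tau$.

As $V$ is even, the relative error in (\ref{puiseux}) is $O(u^{2\alpha})$. So if $\tau+i\theta$ is singular, then $X(t)-|X(t+i\theta)|\to0$ as $t\uparrow\tau$. By the series this difference is at least $2a_1(\cosh\omega t-|\cosh\omega(t+i\theta)|)$, and so $\omega\theta\in\pi\mathbb Z$. Finally, $\tau+iT/2$ is singular because $X(w+iT/2)=-X(w)$.
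\end{proof}

Such potentials therefore have no exceptional energies, and $c_{1,2}=\pm s^{-1/s}$. By (\ref{BS}) the sum in (\ref{result}) is $s^{-\ell/s}(1+(-1)^{\ell+n-m})+o(1)$. Moreover $\tau=F'$, where
\begin{equation}
F(E):=\int_0^\infty\Big(\sqrt{2V(x)}-\sqrt{2\max(V(x)-E,0)}\Big)dx .
\end{equation}
Proposition \ref{main} takes the following form.

\begin{prop}
Let $V$ be even, with nonnegative coefficients and $V(0)=0$. Let $J$ be a compact interval in $(0,\infty)$, or in $[0,\infty)$ if $V''(0)>0$. Fix $\ell\ge1$ and $\varepsilon>0$. As $\hbar\to0$, uniformly for $E_m,E_n\in J$ with $E_n-E_m\ge\varepsilon$ and $\ell+n-m$ even,
\begin{equation}
(x^\ell)_{mn}=\frac{2\sqrt{g_m\omega_m\omega_n}}{s^{\ell/s}\,\Gamma(\ell/s)}\,\Omega^{\ell/s-1}\,e^{-[F(E_n)-F(E_m)]/\hbar}\,(1+o(1)).
\label{evenresult}
\end{equation}
\end{prop}

The operator $-d^2/dy^2+y^2+\lambda y^4$ of Ref.~\cite{JS} corresponds to $V=(x^2+x^4)/2$, with $\hbar=\lambda$ and $x=\sqrt\lambda\,y$. Here $g_0=\sqrt{\pi/e}$, $E_0=\lambda/2+O(\lambda^2)$ and $F(E)=\frac E2(1+\log\frac8E)+O(E^2|\log E|)$. Let $\lambda\to0$ with $n$ odd and $\lambda n$ in a compact subset of $(0,\infty)$. Then (\ref{evenresult}) gives
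\begin{equation}
\langle0|y|n\rangle=4\pi^{1/4}\lambda^{-3/4}\sqrt{\omega(E)}\;e^{-F(E)/\lambda}\,(1+o(1)),\qquad A(E)=2\pi\lambda(n+\tfrac12).
\label{grail}
\end{equation}
The holy grail function thus exists and equals $-F$. It is negative for every $\lambda n>0$, and by (\ref{evenresult}) it is the same for all powers of $y$.

Finally we compare (\ref{grail}) with perturbation theory. In terms of the action $I=A/2\pi$ and the complete elliptic integrals of modulus $k$,
$$
\frac{dF}{dI}=\omega\tau=\frac{\pi\mathbf K'}{2\mathbf K},\qquad k^2=\frac12\Big(1-\frac1{\sqrt{1+8E}}\Big).
$$
Expanding with $E=I+\frac34I^2-\frac{17}{16}I^3+\cdots$ gives
$$
-F=\frac I2\Big(\log\frac I8-1\Big)-\frac{17}{16}I^2+\frac{125}{64}I^3+\cdots,\qquad
\frac12\log\omega=\frac34I-\frac{69}{32}I^2+\cdots .
$$
Put $I=\lambda n+\lambda/2$, and divide (\ref{grail}) by the tree amplitude $\sqrt{n!/2}\,(\lambda/8)^{(n-1)/2}$. The logarithm of the quotient is
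$$
\frac1\lambda\Big[-\frac{17}{16}(\lambda n)^2+\frac{125}{64}(\lambda n)^3+\cdots\Big]+\Big[-\frac5{16}\lambda n+\frac{99}{128}(\lambda n)^2+\cdots\Big]+o(1).
$$
All four coefficients agree with those extracted from the perturbation series in Eq.~(4.26) of Ref.~\cite{JS}. The first pair tests the exponent in (\ref{grail}), and the second pair tests the prefactor.

\end{document}
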